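\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bE}{\overline{\mathcal{E}}}
\newcommand{\bM}{\overline{\mathcal{M}}}
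\newcommand{\rS}{\mathrm{S}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\Trop}{\mathrm{Trop}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[BNSR invariants and tropical varieties of finite covers]{Bieri--Neumann--Strebel--Renz invariants and integral tropical varieties of finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Liu bounded the BNSR invariants of a finite CW complex by the complement of the tropical variety of its integral homology jump ideal. We prove that, when the fundamental group is virtually RFRS, this bound becomes an equality on a single finite cover. The equality holds from the dimension of the complex on, and one degree lower if the Euler characteristic vanishes. In particular, these invariants are rationally polyhedral. We show that the range of degrees is optimal and that the hypothesis on the group cannot be dropped. One of the examples answers in the negative a question of Liu and Suciu on the BNS invariant. Applications are given to groups of deficiency one, to finiteness properties of kernels, and to manifolds fibering over the circle.
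\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Let $X$ be a connected finite CW complex with fundamental group $G$, and let $\rS(G)$ be the sphere of nonzero characters $G\to\R$ up to positive scalars. The Bieri--Neumann--Strebel--Renz (BNSR) invariants $\Sigma^k(X;\Z)\subseteq\rS(G)$, introduced in \cite{BNS,BR,FGS}, govern the finiteness properties of the abelian covers of $X$. They are defined over the noncommutative ring $\Z G$, and one would like to read them off from commutative data.

Papadima and Suciu \cite{PS} bounded them by means of homology jump loci, and Suciu \cite{Su21} sharpened the bound using tropical geometry. Building on work of Bieri, Groves and Strebel \cite{BS,BG}, Yongqiang Liu and Yuan Liu \cite[Theorem 1.1]{LL} proved the integral version
\begin{equation}\label{eq:LL}
\Sigma^k(X;\Z)\subseteq \rS\big(\Trop_\Z(\cJ^{\leqslant k}(X;\Z))\big)^c ,
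\end{equation}
where $\cJ^{\leqslant k}(X;\Z)$ is the homology jump ideal. This inclusion can be strict.

Liu and Suciu \cite{LS} improved \eqref{eq:LL} by twisting the jump ideal with a representation $\sigma\colon G\to\GL_r(\Z)$. We write $\rT^k(X,\sigma)\subseteq\rS(G)$ for the resulting tropical set. They asked for which $X$ and $k$ one has
\begin{equation}\label{eq:LS}
\Sigma^k(X;\Z)^c=\overline{\textstyle\bigcup_\sigma \rT^k(X,\sigma)},
\end{equation}
and in particular whether this holds for $k=1$. Using a theorem of Friedl and Vidussi \cite{FV}, they proved it for $k=1$ and compact orientable $3$-manifolds with empty or toroidal boundary. Equality in \eqref{eq:LL} is known for $k=1$ and metabelian or K\"ahler groups \cite{LL}. In a related direction, Hughes and Kielak \cite{HK} showed that twisted Alexander polynomials detect algebraic fibering for finitely presented LERF groups and for products of limit groups.

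\subsection{Main results}
Let $R$ be $\Z$ or a field. For a connected finite cover $Y\to X$ with fundamental group $G_Y\leqslant G$, set
\[
\rT^k(Y;R)=\big\{\chi\in\rS(G)\ \big|\ \chi|_{G_Y}\in\Trop_R(\cJ^{\leqslant k}(Y;R))\big\}.
\]
Applying \eqref{eq:LL} to $Y$ gives $\Sigma^k(X;\Z)\subseteq\rT^k(Y;\Z)^c$; bounds coming from finite covers are also considered in \cite{Su26}. We prove that one cover suffices to obtain equality for Agol's class of virtually RFRS groups (Definition \ref{def:RFRS}). This class contains all virtually special groups \cite{Ag08}, hence all subgroups of right-angled Artin groups and all cubulated hyperbolic groups \cite{Ag13}. Let $e(X)$ denote the Euler characteristic.

\begin{theorem}\label{thm:main}
Let $X$ be a connected finite CW complex of dimension $d$ whose fundamental group is virtually RFRS, and let $R$ be $\Z$ or a field. There is a finite regular cover $Y\to X$ such that
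\begin{equation}\label{eq:main}
\Sigma^k(X;R)=\rT^k(Y;R)^c
\end{equation}
for all $k\geqslant d$, and also for $k=d-1$ if $e(X)=0$. In particular, for these $k$ the complement of $\Sigma^k(X;R)$ is a finite union of rationally defined convex spherical polyhedra.
\end{theorem}

The complex $X$ need not be aspherical, and the same cover works for all characters, rational or not. Our proof gives no bound on its degree.

It is natural to hope for \eqref{eq:main} in every degree and for every residually finite group. Both extensions are false, even if one uses all finite covers at once and takes a closure.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}[label=(\roman*)]
\item Let $1\leqslant k<d$. There is a finite aspherical complex $X$ of dimension $d$ with virtually RFRS fundamental group, and with $e(X)=0$ if $k\leqslant d-2$, such that
\[
\overline{\textstyle\bigcup_Y\rT^k(Y;\Z)\cup\bigcup_\sigma\rT^k(X,\sigma)}\subsetneq\Sigma^k(X;\Z)^c .
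\]
For $(k,d)=(1,2)$ the group is hyperbolic, the left side is empty, and the right side is the whole sphere $\rS(G)=S^0$.
\item There is a finite aspherical complex $X$ of dimension $3$ with linear metabelian fundamental group such that $\overline{\bigcup_Y\rT^k(Y;\Z)}\subsetneq\Sigma^k(X;\Z)^c$ for all $k\geqslant2$.
\end{enumerate}
\end{theorem}

Thus the range of degrees in Theorem \ref{thm:main} is optimal, and \eqref{eq:LS} fails for $k=1$.

\begin{remark}
The set $\rT^k(Y;\Z)$ involves all rank one local systems on $Y$, not only those coming from $X$. This is essential. In Example \ref{ex:klein}, Theorem \ref{thm:main} computes a nonempty set $\Sigma^k(X;\Z)^c$ while every $\rT^k(X,\sigma)$ is empty.
\end{remark}

The proof of Theorem \ref{thm:main} has three steps. We first embed $\Z G$ in division rings and noncommutative discrete valuation rings whose elements have series expansions on finite index subgroups. Over a field, this is a form of the structure theorem behind Kielak's virtual fibering theorem \cite{Ki}; see also \cite{JZ,OS}. We also need a $p$-adic form, so we give a full proof, based on Kielak's induction. Next, a universal Gr\"obner basis shows that Novikov acyclicity over these rings is detected on one finite cover. Finally, we descend to $\Z G$ by shifting dimension $d+1$ times, passing to a deeper cover each time. The last step was suggested by Ranicki's finite domination theorem \cite{Ra} and by Fisher's theorem on the drop of cohomological dimension \cite{Fi}.

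\subsection{Applications}
Kielak's theorem decides whether \emph{some} character of a finite index subgroup fibers. Theorem \ref{thm:main} treats a \emph{given} character. In the next three statements, $Y$ is the cover provided by Theorem \ref{thm:main} for $R=\Z$.

\begin{corollary}\label{cor:def}
Let $X$ be the complex of a deficiency one presentation of a virtually RFRS group $G$. Then $\Sigma^1(G;\Z)=\rT^1(Y;\Z)^c$.
\end{corollary}

This applies to hyperbolic groups of the form $F_n\rtimes\Z$, which are virtually special by \cite{HW,Ag13}. For these groups the polyhedrality of $\Sigma^1$ was known \cite{Ki2}; the corollary computes $\Sigma^1$ from the Alexander module of one finite index subgroup.

\begin{corollary}\label{cor:FP}
Let $X$ be a finite aspherical complex of dimension $d$ with virtually RFRS fundamental group $G$. A subgroup $N\geqslant[G,G]$ is of type $\mathrm{FP}$ if and only if no character in $\rT^d(Y;\Z)$ vanishes on $N$.
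\end{corollary}

\begin{corollary}\label{cor:mfd}
Let $M$ be a closed connected orientable smooth $d$-manifold with virtually RFRS fundamental group $G$, and let $k=\lfloor d/2\rfloor$. Then
\[
\Sigma^d(M;\Z)=\Sigma^k(M;\Z)\cap-\Sigma^k(M;\Z)=\big(\rT^k(Y;\Z)\cup-\rT^k(Y;\Z)\big)^c .
\]
Suppose that $d\geqslant6$ and that the Whitehead group of $G$ vanishes. Then an epimorphism $\phi\colon G\to\Z$ is induced by a fiber bundle $M\to S^1$ if and only if $\ker\phi$ is finitely presented and $\pm\phi\notin\rT^k(Y;\Z)$.
\end{corollary}

This is a higher-dimensional counterpart of the $3$-manifold results of \cite{FV,LS}. Those results also cover $3$-manifolds whose groups are not virtually RFRS, which ours do not.

\subsection{Organization}
Section \ref{sec:nov} recalls Novikov homology and relates it to tropical varieties. Section \ref{sec:rings} constructs the coefficient rings, and Section \ref{sec:spec} proves the specialization result. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. Section \ref{sec:ex} contains the examples proving Theorem \ref{thm:sharp}, and Section \ref{sec:app} contains the proofs of the corollaries.

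\section{Novikov homology and tropical varieties}\label{sec:nov}

Deck groups act on chain complexes from the right, and coefficient modules are left modules. The opposite convention replaces the subsets of $\rS(G)$ considered here by their antipodes. A \emph{finite free complex} is a complex of finitely generated free right modules in degrees $0,\dots,d$ for some $d$.

Fix a group $P$ and a character $\chi\colon P\to\R$. For an abelian group $V$, let $V[P]$ be the group of finite sums $\sum v_g g$ with $v_g\in V$ and $g\in P$. Let $\wh{V[P]}$ be the group of formal sums having, for each $c\in\R$, only finitely many nonzero terms with $\chi(g)\leqslant c$. This is an exact functor of $V$. If $V$ is a ring, then $\wh{V[P]}$ is a ring in which $V$ commutes with $P$. For a nonzero sum $f$, let $\nu(f)$ be the least value of $\chi$ on its support, and let $\ini(f)$ be the sum of the terms attaining it. We put $\nu(0)=\infty$. We will use three elementary facts.

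\begin{enumerate}[label=(N\arabic*)]
\item If a finite free complex $C$ over a ring $S$ is exact in degrees $\leqslant k$, then it splits there. Hence $C\otimes_SW$ is exact in degrees $\leqslant k$ for every $S$-module $W$.
\item If $P'\leqslant P$ has finite index, the $P$-module $\wh{R[P]}$ is induced from $\wh{R[P']}$.
\item Let $P\to H$, $g\mapsto\bar g$, be a homomorphism through which $\chi$ factors. Let $V=B[P]$ for an abelian group $B$, and let $P$ act diagonally on $V[H]$ and $\wh{V[H]}$. Then $bg\mapsto (bg)\bar g$ makes $V$ a direct summand of $V[H]$, and $\wh{B[P]}$ a direct summand of $\wh{V[H]}$, as $P$-modules.
\end{enumerate}

The following criterion goes back to Sikorav. The reader may take it as the definition of the BNSR invariants.

\begin{theorem}[see \cite{FGS}]\label{thm:sik}
A character $\chi\in\rS(G)$ lies in $\Sigma^k(X;R)$ if and only if $H_i(X;\wh{R[G]})=0$ for all $i\leqslant k$.
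\end{theorem}

\begin{definition}[\cite{LL}]
Let $H$ be a finitely generated abelian group and $C$ a finite free complex over $R[H]$. The ideal $\cJ^i(C)$ is generated by the minors of $\partial_{i+1}\oplus\partial_i$ of size $\operatorname{rank}C_i$, and $\cJ^{\leqslant k}(C)=\bigcap_{i\leqslant k}\cJ^i(C)$. For an ideal $I\subseteq R[H]$, the set $\Trop_R(I)$ consists of those $\chi$ for which the initial forms of the elements of $I$ generate a proper ideal.
\end{definition}

For $H=H_1(X;\Z)$, the chain complex of $X$ with coefficients in $R[H]$ defines $\cJ^{\leqslant k}(X;R)$. Coefficients in $\Z^r[H]$, twisted by $\sigma$, define the ideal whose tropical variety gives $\rT^k(X,\sigma)$.

\begin{lemma}\label{lem:trop}
We have $\chi\notin\Trop_R(\cJ^{\leqslant k}(C))$ if and only if $C\otimes\wh{R[H]}$ is exact in degrees $\leqslant k$.
\end{lemma}

\begin{proof}
Put $\Lambda=\wh{R[H]}$. By (N1) and Nakayama's lemma, $C\otimes\Lambda$ is exact in degrees $\leqslant k$ if and only if this holds over every residue field of $\Lambda$. Counting ranks, this means that $\cJ^i(C)\Lambda=\Lambda$ for all $i\leqslant k$, that is, $\cJ^{\leqslant k}(C)\Lambda=\Lambda$. By truncating series, an ideal $I$ satisfies $I\Lambda=\Lambda$ if and only if it contains an element with initial form $1$. This is equivalent to $\chi\notin\Trop_R(I)$; see the proof of \cite[Proposition 3.8]{LL}.
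\end{proof}

Together with (N1), (N2) and Theorem \ref{thm:sik}, the lemma gives
\begin{equation}\label{eq:easy}
\Sigma^k(X;R)\subseteq\rT^k(Y;R)^c
\end{equation}
for every finite cover $Y$. Similarly, $\Sigma^k(X;\Z)\subseteq\rT^k(X,\sigma)^c$.

\section{Series rings of RFRS groups}\label{sec:rings}

\subsection{Periodic matrices}
\begin{definition}[\cite{Ag08}]\label{def:RFRS}
A finitely generated group $G$ is \emph{RFRS} if it has a chain $G=G_0\geqslant G_1\geqslant\cdots$ of normal subgroups of finite index, with trivial intersection, such that the kernel $K_n$ of $G_n\to H_n:=H_1(G_n;\Z)/\text{torsion}$ is contained in $G_{n+1}$ for every $n$.
\end{definition}

Fix such a chain. The $K_n$ form a decreasing sequence of normal subgroups of $G$ with trivial intersection. The group $\Gamma_n=G/K_n$ contains $H_n$ with finite index, and $K_n/K_{n+1}\leqslant H_{n+1}$ is free abelian. Choose group orders on $H_0$ and on each $K_n/K_{n+1}$. Lexicographically, they define left-invariant orders on the $\Gamma_n$ such that the projections $\Gamma_{n+1}\to\Gamma_n$ are non-decreasing. Every tail $G_i\geqslant G_{i+1}\geqslant\cdots$ of the chain inherits orders with these properties.

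Call a subset of $G$ \emph{$n$-admissible} if it meets each coset of $K_n$ in a finite set and its image in $\Gamma_n$ is well-ordered. This property is preserved by left translations and finite unions, and it implies $(n+1)$-admissibility. For a commutative ring $A$, the formal $A$-linear sums of elements of $G_n$ with $n$-admissible support form a ring $\Lambda_n(A)$ of Malcev--Neumann series \cite{Ne}. It maps onto the ring $A((H_n))$ of series on $H_n$ with well-ordered support.

\begin{definition}
Let $\cM_n(A)$ be the set of matrices $x\colon G\times G\to A$ such that $x(ag,bg)=x(a,b)$ for all $g\in G_n$, and such that every column $\{a\mid x(a,b)\neq0\}$ is $n$-admissible.
\end{definition}

If $T$ is a transversal of $G/G_n$, the map $x\mapsto\big(\sum_{g\in G_n}x(sg,t)g\big)_{s,t\in T}$ identifies $\cM_n(A)$ with $\mathrm{Mat}_T(\Lambda_n(A))$. The product on the latter is the usual product of $G\times G$ matrices. So we have rings
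\[
A[G]\subseteq\cM_0(A)=\Lambda_0(A)\subseteq\cM_1(A)\subseteq\cdots,
\]
where $g\in G$ is the permutation matrix of $b\mapsto gb$.

The same construction for $(\Gamma_n,H_n)$ in place of $(G,G_n)$ gives a ring $\bM_n(A)\cong\mathrm{Mat}_T(A((H_n)))$ containing $A[\Gamma_n]$. Summing each column over the cosets of $K_n$ defines a ring homomorphism $\epsilon_n\colon\cM_n(A)\to\bM_n(A)$ extending $A[G]\to A[\Gamma_n]$. We note two properties.

\begin{enumerate}[label=(M\arabic*)]
\item If $0\neq x\in\cM_n(A)$, then $\epsilon_j(x)\neq0$ for all large $j$. Indeed, if $x(a,b)\neq0$, the column of $b$ meets $aK_n$ in a finite set, so for large $j$ it meets $aK_j$ only in $a$.
\item If $\kk$ is a field, every nonzero $u\in\kk[\Gamma_j]$ is invertible in $\bM_j(\kk)$. Indeed, $\kk[\Gamma_j]$ is a domain because $\Gamma_j$ is left-ordered. So left multiplication by $u$ has nonzero determinant over $\kk[H_j]$, and $\kk((H_j))$ is a field.
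\end{enumerate}

\subsection{Inverting series}
Call $x\in\bigcup_n\cM_n(\kk)$ \emph{fractional} if, for all large $j$, there is a nonzero $u_j\in\kk[\Gamma_j]$ with $u_j\epsilon_j(x)\in\kk[\Gamma_j]$. The induction in the next proof is adapted from \cite{Ki}; orders are used for a similar purpose in \cite{OS}.

\begin{lemma}\label{lem:inv}
Every nonzero fractional element $x$ is invertible in some $\cM_{n'}(\kk)$. The entries of $x^{-1}$ lie in the ring generated by the entries of $x$ and finitely many further scalars.
\end{lemma}

\begin{proof}
We drop $\kk$ from the notation and begin with two reductions.

\emph{Lowest components.} Give the entry $(a,b)$ the degree $ab^{-1}K_0\in H_0$. Degrees add under multiplication and are preserved by the $\epsilon_j$. Up to periodicity, an element of $\cM_n$ has finitely many columns. Hence $\cM_n$ consists exactly of the sums $\sum x_h$ of homogeneous elements $x_h\in\cM_n$ indexed by well-ordered subsets of $H_0$. By Neumann's lemma \cite{Ne}, the geometric series inverts $1+y$ in $\cM_n$ whenever all degrees occurring in $y$ are positive. The inverse of an invertible homogeneous element is homogeneous. Therefore $x$ is invertible in $\bigcup_n\cM_n$ as soon as its lowest component is.

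\emph{Blocks.} Since $K_0\leqslant G_1$, an element $x$ of degree zero is block diagonal with respect to the finitely many cosets $tG_1$. Its blocks are $x^t(a,b)=x(ta,tb)$, for $a,b\in G_1$. For $n\geqslant1$, taking blocks identifies the block diagonal elements of $\cM_n$ with a product of copies of the $(n-1)$-st ring of the tail $G_1\geqslant G_2\geqslant\cdots$. So it suffices to invert each block. Taking blocks commutes with the $\epsilon_j$, and $u^t=t^{-1}ut$ for $u$ in $\kk[K_0]$ or $\kk[K_0/K_j]$.

The following inductions are carried out for all tails simultaneously.

\emph{Step 1: $x\in\kk[G]$.} We induct on the size of the support, the case of one element being clear. After translating, assume that the support contains $1$ and another element. Let $m$ be minimal such that the support is not contained in $K_m$, and induct also on $m$. If $m=0$, the lowest component has smaller support. If $m>0$, then $x$ has degree zero and its blocks are conjugates of $x$. They have supports of the same size containing $1$, and for the tail the number $m$ drops by one.

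\emph{Step 2: $x\in\cM_n$.} We induct on $n$. After multiplying on the left by a group element, assume that the lowest component $x_0$ has degree zero. If $n=0$, then $x_0\in\kk[K_0]$ and Step 1 applies.

Let $n\geqslant1$ and let $j$ be large. By (M1), $\epsilon_j(x_0)$ is the lowest component of $\epsilon_j(x)$. We may assume that the lowest component $v_j$ of $u_j$ has degree zero. By (M2), the element $w_j=v_j\epsilon_j(x_0)$ is nonzero, so it is the lowest component of $u_j\epsilon_j(x)\in\kk[\Gamma_j]$. Thus $v_j$ and $w_j$ are nonzero elements of $\kk[K_0/K_j]$, and
\[
(t^{-1}v_jt)\,\epsilon_j(x_0^t)=t^{-1}w_jt\neq0\qquad\text{for every }t.
\]
Each block $x_0^t$ is therefore nonzero and fractional for the tail. By induction it is invertible.

The whole procedure inverts only finitely many scalars, which proves the last claim.
\end{proof}

\subsection{The coefficient rings}\label{sub:cases}
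We treat three cases in parallel. In the first we have $R=\kk$, and in the other two $R=\Z$.
\[
\begin{array}{c|c|c|c|c}
\text{case}&A&\varpi&\cE_n&\bE_n\\ \hline
(\kk)&\kk&1&\cM_n(\kk)&\bM_n(\kk)\\
(0)&\Q&1&\cM_n(\Z[1/n!])&\bM_n(\Q)\\
(p)&\Z_p&p&\varprojlim_m\cM_n(\Z/p^m)&\varprojlim_m\bM_n(\Z/p^m)
\end{array}
\]
In each case $R[G]\subseteq\cE_0\subseteq\cE_1\subseteq\cdots$, and we have homomorphisms $\epsilon_n\colon\cE_n\to\bE_n$. In case $(p)$, the elements of $\cE_n$ and $\bE_n$ are matrices with entries in $\Z_p$. Such an element is divisible by $p$ exactly when all its entries are. Both rings are $p$-torsion-free and $p$-adically complete, with reductions $\cM_n(\F_p)$ and $\bM_n(\F_p)$.

Call an element \emph{primitive} if it is nonzero in the first two cases, and nonzero modulo $p$ in the third. By (M2), primitive elements of $A[\Gamma_j]$ are invertible in $\bE_j$. Let $Q_j\subseteq\bE_j$ be the subring of all $c^{-1}w$, where $c,w\in A[\Gamma_j]$ and $c$ is primitive and central in $A[\Gamma_j]$. Define
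\[
\cD=\Big\{x\in\bigcup_n\cE_n\ \Big|\ \epsilon_j(x)\in Q_j\text{ for all large }j\Big\},\qquad \cD_n=\cD\cap\cE_n .
\]
These are rings containing $R[G]$.

\begin{proposition}\label{prop:dvr}
Every nonzero element of $\cD$ is the product of a unit of $\cD$ and a power of $\varpi$. Moreover, $\cD_n\cap\varpi^a\cD=\varpi^a\cD_n$ for all $a\geqslant0$.
\end{proposition}

\begin{proof}
We first show that primitive elements of $Q_j$ are units of $Q_j$. It suffices to treat a primitive $w\in A[\Gamma_j]$. The determinant $\delta\in A[H_j]$ of left multiplication by $w$ is primitive, and it lies in $wA[\Gamma_j]$ by the adjugate formula. The product $c$ of its conjugates under $\Gamma_j/H_j$ is central and primitive, and $c=ww'$ for some $w'\in A[\Gamma_j]$. Hence $w^{-1}=c^{-1}w'\in Q_j$.

In case $(p)$ we have $A[\Gamma_j]\cap p\bE_j=pA[\Gamma_j]$, so $Q_j\cap p\bE_j=pQ_j$. Thus, in all cases, a nonzero element of $\cD_n$ has the form $\varpi^ax$ with $x\in\cD_n$ primitive. This gives the second claim.

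The element $x$, or its reduction modulo $p$ in case $(p)$, is nonzero and fractional. By Lemma \ref{lem:inv}, $x$ is invertible in some $\cE_{n'}$. In case $(0)$ this uses the last claim of that lemma, and in case $(p)$ it uses completeness. For large $j$, the element $\epsilon_j(x)\in Q_j$ is then primitive, so its inverse lies in $Q_j$. Hence $x^{-1}\in\cD$.
\end{proof}

\section{Specialization of initial modules}\label{sec:spec}

Fix one of the three cases and a free abelian group $L$ of finite rank. The goal of this section is the following result.

\begin{proposition}\label{prop:spec}
Let $C$ be a finite free complex over $\cD_0[L]$. For all large $n$, the following holds for every $\chi\in\Hom(L;\R)$: if $C\otimes\wh{\bE_n[L]}$ is acyclic, then so is $C\otimes\wh{\cD_n[L]}$.
\end{proposition}

We use only Proposition \ref{prop:dvr} and the following facts: $\bE_n\neq0$, and in case $(p)$ the element $p$ is neither a unit nor a zero divisor in $\bE_n$.

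Below, $\cD[y]$ is a polynomial ring in finitely many central variables. For a right submodule $N$ of $\cD[y]^r$ or $\cD[L]^r$, let $N_n$ be the set of its elements with coefficients in $\cD_n$. Let $\overline N_n$ be the right $\bE_n$-span of $\epsilon_n(N_n)$.

\subsection{Gr\"obner bases}
A \emph{term order} is a total order on the monomials $y^\alpha e_i$ of $\cD[y]^r$ that is preserved by multiplication by the variables and satisfies $m\preceq y^\beta m$. By Dickson's lemma it is a well-order. The term orders form a compact space, in which a basic open set prescribes the order on finitely many monomials. The compactness argument below is standard over fields; see \cite{Sk}.

\begin{lemma}\label{lem:gb}
Let $N\subseteq\cD[y]^r$ be a submodule. There is a finite set $\cG\subseteq N$, homogeneous if $N$ is graded, with the following property. For all large $n$ and every term order, $N_n$ has a $\cD_n$-basis $\{b_m\}$ such that:
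\begin{enumerate}[label=(\roman*)]
\item each $b_m$ has the form $y^\beta g$ with $g\in\cG$;
\item the leading term of $b_m$ is $\varpi^{a(m)}m$, and the monomials $m$ are distinct;
\item the $\epsilon_n(b_m)$ have the same leading terms and form an $\bE_n$-basis of $\overline N_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a term order $\prec$. By Proposition \ref{prop:dvr} and Dickson's lemma, there is a finite set $\cG_\prec\subseteq N$ with leading terms of the form $\varpi^am$, such that the leading term of every nonzero element of $N$ is divisible by one of them. If $N$ is graded, we choose $\cG_\prec$ homogeneous.

The same set works for every term order $\prec'$ that agrees with $\prec$ on the monomials occurring in $\cG_\prec$. To see this, divide $f\in N$ by $\cG_\prec$ using $\prec'$. The remainder lies in $N$, and none of its terms is divisible by a leading term of $\cG_\prec$. So it is zero, and in particular the $\prec'$-leading term of $f$ is divisible by one of them. By compactness, finitely many sets $\cG_\prec$ serve all term orders. Let $\cG$ be their union, and take $n$ so large that $\cG\subseteq N_n$.

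Given a term order, take one of these sets that serves it. For each leading monomial $m$ of an element of $N$, let $b_m$ be a monomial multiple of an element of that set with leading term $\varpi^{a(m)}m$ and $a(m)$ minimal. If $f\in N_n$ has leading monomial $m$, its leading coefficient lies in $\cD_n\cap\varpi^{a(m)}\cD=\varpi^{a(m)}\cD_n$. By induction on $m$, the $b_m$ span $N_n$. Since $\varpi$ is not a zero divisor in $\cD_n$ or $\bE_n$, both the $b_m$ and their images are linearly independent.
\end{proof}

\begin{lemma}\label{lem:member}
Let $F\subseteq\cD[L]^r$ be finite and let $f\in\cD[L]^r$. For all large $n$, if $\epsilon_n(f)\in\epsilon_n(F)\,\bE_n[L]$, then $f\in F\,\cD_n[L]$.
\end{lemma}

\begin{proof}
If $f\in F\cD[L]$, then $f\in F\cD_n[L]$ for all large $n$. Suppose that $f\notin F\cD[L]$. Map a polynomial ring $\cD[y]$ onto $\cD[L]$ by sending the variables to monoid generators of $L$. Let $N$ be the preimage of $F\cD[L]$ and let $\tilde f$ be a lift of $f$. For large $n$, the module $\overline N_n$ contains lifts of $\epsilon_n(F)$ and all the binomials spanning the kernel of $\bE_n[y]^r\to\bE_n[L]^r$. So it suffices to show that $\epsilon_n(\tilde f)\notin\overline N_n$ for large $n$.

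Fix a term order. We may subtract from $\tilde f$ an element of $N$ and multiply it by a unit of $\cD$, because these operations are defined over $\cD_n$ for large $n$. Thus we may assume that its leading term is $\varpi^am$ and is not divisible by any leading term of $N$. Then either there is no $b_m$, or $\varpi=p$ and $a(m)>a$. The element $\epsilon_n(\tilde f)$ also has leading term $\varpi^am$. By Lemma \ref{lem:gb}(iii), no element of $\overline N_n$ has this leading term.
\end{proof}

\begin{lemma}\label{lem:std}
Let $N\subseteq\cD[L]^r$ be a submodule. There is a finite set $F(N)\subseteq N\smallsetminus\{0\}$ such that the following hold for all large $n$ and all $\chi\in\Hom(L;\R)$.
\begin{enumerate}[label=(\roman*)]
\item Every $f\in N_n$ is a finite sum $\sum g_il_ic_i$ with $g_i\in F(N)$, $l_i\in L$, $c_i\in\cD_n$ and $\nu(g_il_i)\geqslant\nu(f)$.
\item The initial form of every nonzero $f\in\overline N_n$ lies in $\epsilon_n(\ini F(N))\,\bE_n[L]$.
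\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi\colon\cD[y_0,\dots,y_s]\to\cD[L]$ send $y_0$ to $1$ and $y_1,\dots,y_s$ to a basis of $L$. It is injective on the monomials of each degree. Let $N'$ be the graded submodule spanned by the homogeneous vectors that map into $N$. Apply Lemma \ref{lem:gb} to $N'$ and put $F(N)=\varphi(\cG)$.

Given $\chi$, define a term order as follows. Compare degrees first. In equal degree, the monomial with the smaller value of $\chi\circ\varphi$ is the larger one. Break ties with a fixed term order. Then $\nu\circ\varphi$ of a homogeneous vector is the value of $\chi\circ\varphi$ on its leading monomial.

After multiplication by an element of $L$, any $f\in N_n$ is the image of a homogeneous element $\sum b_mc_m$ of $N'_n$. The largest $m$ with $c_m\neq0$ is the leading monomial of this sum. Hence $\nu(\varphi(b_m))\geqslant\nu(f)$ whenever $c_m\neq0$, which gives (i). For $f\in\overline N_n$ the same argument applies to the basis $\epsilon_n(b_m)$. It shows that $\ini(f)$ is the sum of the elements $\epsilon_n(\ini\,\varphi(b_m))c_m$ over those $m$ with $\nu(\varphi(b_m))=\nu(f)$. This gives (ii).
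\end{proof}

\subsection{Proof of Proposition \ref{prop:spec}}
Fix bases of $C$, and let $B_q\subseteq Z_q$ be the boundaries and cycles in degree $q$ of $C\otimes\cD[L]$. Take $n$ so large that the following hold for every $q$.
\begin{itemize}
\item Lemma \ref{lem:std} applies to $Z_q$ and $B_q$.
\item Each element of $F(B_q)$ bounds a chain over $\cD_n[L]$.
\item The nonzero coefficients of the elements of $F(Z_q)$ have nonzero images in $\bE_n$. This is possible by Proposition \ref{prop:dvr}.
\item Lemma \ref{lem:member} applies to $f=\ini(z)$ and $F=\ini F(B_q)$, for all $z\in F(Z_q)$ and all $\chi$. This is possible because a vector has only finitely many initial forms.
\end{itemize}
The choice of $n$ does not depend on $\chi$. Now fix $\chi$ such that $C\otimes\wh{\bE_n[L]}$ is acyclic.

Let $z\in F(Z_q)$. Then $\epsilon_n(z)$ bounds a chain over $\wh{\bE_n[L]}$. Truncating that chain, we see that $\epsilon_n(\ini z)=\ini(\epsilon_nz)$ is the initial form of an element of $\overline{(B_q)}_n$. By Lemmas \ref{lem:std}(ii) and \ref{lem:member}, we have $\ini(z)=\sum_g\ini(g)r_g$ with $g\in F(B_q)$ and $r_g\in\cD_n[L]$. We may keep only the part of $r_g$ on which $\chi$ equals $\nu(z)-\nu(g)$. So there is a chain $w$ over $\cD_n[L]$ with $\nu(z-\partial w)>\nu(z)$.

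The sets $F(Z_q)$ and $F(B_q)$ are finite. By Lemma \ref{lem:std}(i), there are therefore constants $\delta,c>0$ with the following properties in $C\otimes\cD_n[L]$.
\begin{enumerate}[label=(\alph*)]
\item For each cycle $z$ there is a chain $w$ with $\nu(w)\geqslant\nu(z)-c$ and $\nu(z-\partial w)\geqslant\nu(z)+\delta$.
\item Each boundary $b$ equals $\partial v$ for a chain $v$ with $\nu(v)\geqslant\nu(b)-c$.
\end{enumerate}
We may also assume that $\partial$ lowers $\nu$ by at most $c$.

Let $u$ be a nonzero cycle of $C\otimes\wh{\cD_n[L]}$. Write $u=u'+u''$, where $u'$ has finite support and $\nu(u'')\geqslant\nu(u)+\delta+2c$. By (b), the boundary $\partial u'=-\partial u''$ equals $\partial v$, where $v$ has finite support and $\nu(v)\geqslant\nu(u)+\delta$. Applying (a) to the cycle $u'-v$ gives a chain $w$ with
\[
\nu(w)\geqslant\nu(u)-c,\qquad \nu(u-\partial w)\geqslant\nu(u)+\delta .
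\]
Repeat this with $u-\partial w$ in place of $u$. The resulting series of chains converges in $C\otimes\wh{\cD_n[L]}$, and its boundary is $u$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first prove an algebraic version. Let $G$ be RFRS, with the notation of Section \ref{sec:rings}, and let $C$ be a finite free complex over $R[G]$ in degrees $0,\dots,d$. Every $\chi\in\Hom(G;\R)$ factors through each $\Gamma_n$. Call $\chi$ \emph{$n$-acyclic} if $C\otimes_G\wh{R[\Gamma_n]}$ is acyclic. By (N1), an $(n+1)$-acyclic character is $n$-acyclic.

\begin{theorem}\label{thm:chain}
There is an $n$ such that $C\otimes_G\wh{R[G]}$ is acyclic for every $n$-acyclic character.
\end{theorem}

\subsection{Acyclicity over the series rings}
Fix one of the three cases of Section \ref{sub:cases}. For a ring $S$ with a homomorphism $R[G]\to S$, we map $G$ to $\wh{S[\Gamma_i]}$ diagonally, by $g\mapsto g\cdot\bar g$.

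\begin{lemma}\label{lem:key}
Given $i$, for all large $n$ the complex $C\otimes_G\wh{\cE_n[\Gamma_i]}$ is acyclic for every $n$-acyclic character.
\end{lemma}

\begin{proof}
The $G$-module $\wh{S[\Gamma_i]}$ is induced from the $G_i$-module $\wh{S[H_i]}$. Hence
\begin{equation}\label{eq:shapiro}
C\otimes_G\wh{S[\Gamma_i]}\cong C\otimes_{G_i}\wh{S[H_i]} .
\end{equation}
Let $n\geqslant i$ be large enough for Proposition \ref{prop:spec} to apply to the finite free complex $C\otimes_{G_i}\cD_0[H_i]$. The rule $\gamma\mapsto\gamma\cdot\bar\gamma$ defines a ring homomorphism $\wh{R[\Gamma_n]}\to\wh{\bE_n[\Gamma_i]}$. If $\chi$ is $n$-acyclic, then \eqref{eq:shapiro} is acyclic for $S=\bE_n$ by (N1). It is then acyclic for $S=\cD_n$ by Proposition \ref{prop:spec}, and for $S=\cE_n$ by (N1).
\end{proof}

\subsection{Dimension shifting}
Choose $0=n_0\leqslant n_1\leqslant\dots\leqslant n_{d+1}$ so that Lemma \ref{lem:key} holds for each pair $(i,n)=(n_r,n_{r+1})$. Put $N=n_{d+1}!$. Let $\cA$ be the category of
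\begin{itemize}
\item $\kk$-vector spaces in case $(\kk)$;
\item $\Z[1/N]$-modules in case $(0)$;
\item $p$-primary torsion abelian groups in case $(p)$.
\end{itemize}

\begin{proposition}\label{prop:shift}
Let $B\in\cA$ be injective as an $R$-module. If $\chi$ is $n_{d+1}$-acyclic, then $C\otimes_G\wh{B[G]}$ is acyclic.
\end{proposition}

\begin{proof}
For a $G$-module $W$, put
\[
\cH_q(W)=H_q\big(C\otimes_G\wh{W[H_0]}\big),
\]
using the diagonal action. Short exact sequences of $G$-modules give long exact sequences for $\cH_*$, and $\cH_q=0$ unless $0\leqslant q\leqslant d$. Set $V=B[G]$. By (N3), it suffices to prove that $\cH_*(V)=0$.

A \emph{$\Gamma_i$-functor} is an additive functor $F\colon\cA\to\cA$ with an action of $\Gamma_i$ by natural automorphisms. If $W\in\cA$ is a $G$-module, we let $G$ act on $F(W)$ diagonally, that is, both through $W$ and through $\Gamma_i$.

For $W\in\cA$, let $\Phi_n(W)$ be the group of formal sums $\sum_{\gamma\in\Gamma_n}w_\gamma\gamma$ with well-ordered support. In case $(p)$, we require in addition that one power of $p$ kills all the $w_\gamma$. Put
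\[
\Psi_n(W)=\Phi_n(W)/W[\Gamma_n].
\]
Left translation makes $\Phi_n$ and $\Psi_n$ into $\Gamma_n$-functors.

Suppose that $W$ is a $G$-module and $n\leqslant n_{d+1}$. Then the action of $G$ on $\Phi_n(W)$ extends to $\cE_n$. Indeed, $\Lambda_n$ acts on the group $W((H_n))$ of series supported on $H_n$, by $g\cdot(wh)=(gw)(\bar gh)$. So $\cM_n=\mathrm{Mat}_T(\Lambda_n)$ acts on the induced module $\bigoplus_{t\in T}t\cdot W((H_n))$, which is $\Phi_n(W)$ in the first two cases. In case $(p)$, apply this over $\Z/p^m$ to the $p^m$-torsion of $W$ and take the union over $m$.

\emph{Claim.} Let $(i,n)=(n_r,n_{r+1})$ and let $F$ be a $\Gamma_i$-functor. Then $\cH_q(F(V))$ is a direct summand of $\cH_{q+1}(F\Psi_n(V))$.

The $R$-module $V[\Gamma_n]$ is a direct sum of copies of $B$, so it is injective. Hence its inclusion in $\Phi_n(V)$ splits in $\cA$. Since $F$ is additive, we obtain an exact sequence of $G$-modules
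\[
0\to F(V[\Gamma_n])\to F\Phi_n(V)\to F\Psi_n(V)\to0 .
\]
On the middle term $U$, the ring $\cE_n$ acts by functoriality and commutes with $\Gamma_i$ by naturality. Therefore $\wh{U[H_0]}$ is a module over $\wh{\cE_n[\Gamma_i]}$, where $\gamma\in\Gamma_i$ acts on $U$ and also translates $H_0$. This module structure extends the action of $G$. By Lemma \ref{lem:key} and (N1), we get $\cH_*(U)=0$. Thus
\[
\cH_q(F(V[\Gamma_n]))\cong\cH_{q+1}(F\Psi_n(V)).
\]
By (N3), the $G$-module $V$ is a direct summand of $V[\Gamma_n]$. This proves the claim.

Now let $F_0$ be the identity functor with the trivial action of $\Gamma_0$, and let $F_{r+1}=F_r\Psi_{n_{r+1}}$. The group $\Gamma_{n_{r+1}}$ acts on $\Psi_{n_{r+1}}$, and it acts on $F_r$ through its quotient $\Gamma_{n_r}$. These two actions commute, so their product makes $F_{r+1}$ a $\Gamma_{n_{r+1}}$-functor. The resulting action of $G$ on $F_{r+1}(V)$ is the one in the claim. Applying the claim $d+1$ times embeds $\cH_q(V)$ in $\cH_{q+d+1}(F_{d+1}(V))$, which is zero for $q\geqslant0$.
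\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
If $R=\kk$, apply Proposition \ref{prop:shift} with $B=\kk$.

Let $R=\Z$. Case $(0)$ provides integers $n_{d+1}$ and $N$. Each of the finitely many primes $p\mid N$ provides another integer $n_{d+1}$, through case $(p)$. Let $n$ be the largest of all the integers $n_{d+1}$, and let $\chi$ be $n$-acyclic. Then $C\otimes_G\wh{B[G]}$ is acyclic for
\[
B=\Q,\qquad B=\Q/\Z[1/N],\qquad B=\Z[1/p]/\Z\quad(p\mid N).
\]
The functor $B\mapsto C\otimes_G\wh{B[G]}$ is exact. The first two cases therefore give acyclicity for $B=\Z[1/N]$. Since $\Z[1/N]/\Z=\bigoplus_{p\mid N}\Z[1/p]/\Z$, we obtain acyclicity for $B=\Z$.
\end{proof}

\subsection{End of the proof}
Let $X$ be as in Theorem \ref{thm:main}, and let $G_0\leqslant G$ be a RFRS subgroup of finite index. Apply Theorem \ref{thm:chain} to $G_0$ and to the chain complex $C$ of the universal cover of $X$, obtaining $n$. Let $Y\to X$ be any finite regular cover with $G_Y\leqslant G_n$, and put $H_Y=H_1(Y;\Z)$.

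Suppose that $\chi\notin\rT^d(Y;R)$. By Lemma \ref{lem:trop}, the complex $C\otimes_{G_Y}\wh{R[H_Y]}$ is acyclic. By (N2), it is isomorphic to $C\otimes_{G_0}\wh{R[P]}$, where $P=G_0/[G_Y,G_Y]$. The group $P$ maps onto $\Gamma_n=G_0/K_n$, so $\chi|_{G_0}$ is $n$-acyclic by (N1). By Theorem \ref{thm:chain} and (N2), all Novikov homology of $X$ vanishes at $\chi$. Thus $\chi\in\Sigma^k(X;R)$ for every $k$. Together with \eqref{eq:easy}, this proves \eqref{eq:main} for $k\geqslant d$.

Suppose that $e(X)=0$ and $\chi\notin\rT^{d-1}(Y;R)$. Then $C\otimes_{G_Y}\wh{R[H_Y]}$ is exact below degree $d$. Its top homology is a finitely generated projective module of rank $\pm e(Y)=0$ over a commutative ring, so it vanishes. Hence $\chi\notin\rT^d(Y;R)$, and \eqref{eq:main} follows for $k=d-1$.

Finally, $\Trop_R(\cJ^{\leqslant k}(Y;R))$ is a finite union of rational polyhedral cones by \cite{BG}; see \cite[Theorem 1.1]{LL}. So is its intersection with the rational subspace $\Hom(G;\R)$. \qed

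\section{Examples}\label{sec:ex}

\subsection{Proof of Theorem \ref{thm:sharp}(i)}
We apply the Rips construction to a group built from one without finite quotients, a device familiar from the work of Bridson and Grunewald \cite{BrG}.

Let $Q$ be Higman's group \cite{Hi}. It is finitely presented and nontrivial, and it has no nontrivial finite quotient; in particular it is perfect. The Rips construction \cite{Ri} gives an exact sequence
\[
1\to K\to\Pi\to Q*\Z\to1,
\]
where $K$ is generated by two elements $a,b$, and $\Pi$ has a finite $C'(1/6)$ presentation without proper powers. The relations equate the relators of $Q*\Z$, and the conjugates of $a$ and $b$ by the other generators and their inverses, with long words in $a,b$. We take these words to be products of the commutators $[a^j,b^j]$, with $j$ running through long disjoint intervals. Then $a$ and $b$ die in homology, so $H_1(\Pi;\Z)=\langle t\rangle\cong\Z$.

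The presentation complex $X_0$ is aspherical. The group $\Pi$ is hyperbolic and virtually special \cite{Wi,Ag13}. The BNS invariant of a nontrivial free product is empty, so $\Sigma^1(\Pi;\Z)=\emptyset$ by \cite[Proposition 3.3]{BNS}. Novikov homology vanishes in degree zero for nonzero characters. Hence
\begin{equation}\label{eq:nonvan}
H_1(\Pi;\wh{\Z[\Pi]})\neq0\quad\text{for every nonzero character of }\Pi .
\end{equation}

\begin{lemma}\label{lem:rips}
Let $A$ be a finitely generated commutative ring, and let $\Pi$ act $A$-linearly on $V=A^r$. Then $H_q(\Pi;V[t^{\pm1}])$ is a finitely generated $A$-module for $q\leqslant1$.
\end{lemma}

\begin{proof}
By Shapiro's lemma, the module in question is $H_q(\Pi';V)$, where $\Pi'=[\Pi,\Pi]$. The case $q=0$ is clear. The group $\Pi'/K$ is a free product of copies of $Q$, so it is perfect and has no nontrivial finite quotient. The coinvariants $V_K$ form a finitely generated $A$-module, and its finite quotients $V_K/\mathfrak m^jV_K$, for $\mathfrak m$ maximal, separate points. Hence $\Pi'/K$ acts trivially on $V_K$, and $H_1(\Pi'/K;V_K)=0$. By the five-term exact sequence, $H_1(\Pi';V)$ is a quotient of $H_1(K;V)$. The latter is a subquotient of $V^2$.
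\end{proof}

Now put
\[
X=X_0\times(S^1\vee S^1)^{k-1}\times(S^1)^{d-k-1},\qquad G^\circ=\Pi\times F_2^{k-1},\qquad H=H_1(X;\Z).
\]
The complex $X$ is aspherical of dimension $d$. Its group $G$ is virtually special, and $e(X)=0$ if $k\leqslant d-2$. Let $a_l$ be the first generator of the $l$-th factor $F_2$. Let $U\subseteq\rS(G)$ be the open set of characters that are nonzero on $t$ and on every $a_l$.

Suppose that each $a_l-1$ acts invertibly on a $G^\circ$-module $W$. The chain complex $W^2\to W$ of the $l$-th factor $S^1\vee S^1$ is then surjective. Its kernel is isomorphic to $W$, compatibly with the actions of the other factors. Hence
\begin{equation}\label{eq:kun}
H_q(G^\circ;W)\cong H_{q-k+1}(\Pi;W).
\end{equation}

Let $\chi\in U$, let $G$ act $A$-linearly on $V=A^r$ with $A$ as in Lemma \ref{lem:rips}, and put $W=\wh{V[H]}$. By that lemma and the Cayley--Hamilton theorem, applied to $t$ or $t^{-1}$, the homology of $X_0$ with coefficients in $V[t^{\pm1}]$ is killed in degrees $\leqslant1$ by some $f\in A[t^{\pm1}]$ with $\ini(f)=1$. Since $f$ is a unit in $\wh{A[H]}$, localization and (N1) give $H_q(\Pi;W)=0$ for $q\leqslant1$. By \eqref{eq:kun} and the Hochschild--Serre spectral sequence, $H_q(X;W)=0$ for $q\leqslant k$.

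Taking $A=\Z$, Lemma \ref{lem:trop} shows that $\chi\notin\rT^k(X,\sigma)$ for every $\sigma$. Next take $A=\Z[H_1(Y;\Z)]$, and let $V$ be induced from the $G_Y$-module $A$. Then $H_q(Y;\wh{A[H]})=0$ for $q\leqslant k$. By (N3) and Lemma \ref{lem:trop}, we get $\chi\notin\rT^k(Y;\Z)$. So the open set $U$ misses all these tropical sets.

On the other hand, choose $\chi\in U$ vanishing on the torus factor, and put $W=\wh{\Z[G^\circ]}$. This is a module over $\wh{\Z[G]}$. As a $\Pi$-module it has $\wh{\Z[\Pi]}$ as a direct summand. By \eqref{eq:nonvan} and \eqref{eq:kun}, we have $H_k(G^\circ;W)\neq0$. Since $G^\circ$ is a retract of $G$, also $H_k(X;W)\neq0$. By (N1), $\chi\notin\Sigma^k(X;\Z)$.

For $(k,d)=(1,2)$ we have $X=X_0$ and $U=\rS(G)$, which gives the last assertion. \qed

\subsection{Proof of Theorem \ref{thm:sharp}(ii)}
Let $G=\Z[1/6]\rtimes\Z^2\leqslant\GL_2(\Q)$, where the generators $x,y$ of $\Z^2$ act by multiplication by $2$ and $3$. This group is an ascending HNN extension of $\mathrm{BS}(1,2)$, so it has a finite $3$-dimensional classifying space $X$.

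Let $Y$ be a finite cover, and choose $m\geqslant1$ with $x^m,y^m\in G_Y$. The group $[G_Y,G_Y]\leqslant\Z[1/6]$ is locally cyclic. Hence the maximal abelian cover of $Y$ has homology only in degrees $0$ and $1$. The element $x^m-1$ kills $H_0$. Up to inverting both $x$ and $y$, the elements $x^m-2^m$ and $y^m-3^m$ kill $H_1$.

If $\chi(x)$ and $\chi(y)$ are both negative, then $x^m-2^m$ has a unit as its initial form. If both are positive, the two initial forms are $-2^m$ and $-3^m$, which generate the unit ideal. In either case all the homology is killed by an element with initial form $1$. By Lemma \ref{lem:trop}, the open set $\{\chi\mid\chi(x)\chi(y)>0\}$ misses every $\rT^k(Y;\Z)$.

Now take $\chi(x)=\chi(y)=1$. Then $\ker\chi=\Z[1/6]\rtimes\Z$, where the generator acts by $2/3$. The module $\Z[1/6]$ is finitely generated neither over $\Z[2/3]$ nor over $\Z[3/2]$. By \cite{BS}, the group $\ker\chi$ is not of type $\mathrm{FP}_2$. By \cite{BR}, one of $\pm\chi$ lies outside $\Sigma^2(X;\Z)$, and hence outside $\Sigma^k(X;\Z)$ for all $k\geqslant2$. \qed

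\subsection{Comparison with integral twisting}
\begin{example}\label{ex:klein}
Let $G=\langle z,t\mid tzt^{-1}=z^{-1}\rangle$ be the Klein bottle group, which is virtually $\Z^2$. Fix a prime $p$ and put $u=z-1-t$. Take the wedge of the Klein bottle with $S^2$, whose second homotopy group is $\Z G$. Attach two $3$-cells along $p$ and $u$, and then a $4$-cell along the $3$-cycle $(u,-p)$. This last attachment is possible because the Hurewicz map of the universal cover is onto in degree $3$. Call the result $X$.

The Klein bottle fibers over the circle, so it has no homology with coefficients in any $\wh{\Z[G]}$-module $W$, for either character in $\rS(G)$. If $W$ has no $p$-torsion, the homology of $X$ therefore consists of the cokernel of $u$ on $W/pW$ in degree $2$ and its kernel in degree $3$.

Let $\chi(t)=1$ and $W=\wh{\Z[G]}$. The initial form $z-1$ of $u$ is not a unit in the domain $\F_p[G]$, so the cokernel is nonzero. Thus $\chi\notin\Sigma^k(X;\Z)$ for $k\geqslant2$. By Theorem \ref{thm:main}, $\chi\in\rT^4(Y;\Z)$ for some finite cover $Y$.

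Now let $\sigma\colon G\to\GL_r(\Z)$, and let $W=\wh{\Z^r[H]}$, where $H=H_1(X;\Z)\cong\Z\oplus\Z/2$. Then $W/pW$ is a vector space of dimension $2r$ over $\F_p((t))$ or $\F_p((t^{-1}))$. The element $u$ acts by a matrix $\alpha-t\beta$, with $\alpha,\beta$ defined over $\F_p$ and $\beta$ invertible. Its determinant is nonzero. Hence $\rT^k(X,\sigma)=\emptyset$ for all $\sigma$ and $k$, and \eqref{eq:LS} fails for all $k\geqslant2$.
\end{example}

\section{Kernels and fibrations}\label{sec:app}

\begin{proof}[Proof of Corollary \ref{cor:def}]
The presentation complex has dimension at most $2$ and Euler characteristic zero. So Theorem \ref{thm:main} applies with $k=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:FP}]
By \cite{BR}, the group $N$ is of type $\mathrm{FP}_k$ if and only if $\Sigma^k(X;\Z)$ contains every nonzero character vanishing on $N$. Since $N$ has finite cohomological dimension, it is of type $\mathrm{FP}$ exactly when this holds for all $k$. Now apply Theorem \ref{thm:main}.
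\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mfd}]
For a rank one local system $L_\rho$ on $Y$ over any field, Poincar\'e duality gives $\dim H_i(Y;L_\rho)=\dim H_{d-i}(Y;L_{\rho^{-1}})$. So the involution $h\mapsto h^{-1}$ of $H_1(Y;\Z)$ exchanges the radicals of $\cJ^i(Y;\Z)$ and $\cJ^{d-i}(Y;\Z)$. The tropical variety of an ideal is the union of those of its minimal primes \cite[Proposition 3.8]{LL}. Hence
\[
\rT^d(Y;\Z)=\rT^k(Y;\Z)\cup-\rT^k(Y;\Z).
\]
By Theorem \ref{thm:main}, the set $\Sigma^d(M;\Z)$ is the complement of this union, so it is symmetric. It is therefore contained in $\Sigma^k(M;\Z)\cap-\Sigma^k(M;\Z)$. The reverse inclusion follows from \eqref{eq:easy}.

The infinite cyclic cover defined by $\phi$ is finitely dominated if and only if $\ker\phi$ is finitely presented and $\pm\phi\in\Sigma^d(M;\Z)$; see \cite{Ra,FGS}. For $d\geqslant6$, a finitely dominated infinite cyclic cover comes from a fiber bundle over $S^1$ if and only if an obstruction in the Whitehead group of $G$ vanishes \cite{Fa,Si}. Conversely, the infinite cyclic cover of a fiber bundle over $S^1$ is homotopy equivalent to the fiber. This proves the second assertion.
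\end{proof}

\end{document}
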